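\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Symplectic surfaces and minimal surfaces]
{Symplectic surfaces which do not degenerate to minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tian conjectured that an embedded symplectic surface in a compact K\"ahler-Einstein surface can be carried by an isotopy, suitably understood, to a symplectic minimal surface. We show that this fails even if the minimal surface is allowed to be a branched, nodal and multiply covered limit of the isotopy. There are counterexamples in every compact flat K\"ahler surface and in every product of hyperbolic Riemann surfaces. We also give counterexamples which are homotopic to a smooth holomorphic curve. The reason is that, within one homotopy class, the least area of an isotopy class of symplectic surfaces is unbounded. We prove the same unboundedness in a K3 surface.
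\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a compact K\"ahler surface with K\"ahler form $\omega$. The K\"ahler angle $\alpha$ of an oriented surface $\Sigma$ immersed in $M$ is given by
$$\omega|_\Sigma=\cos\alpha\, d\mu_\Sigma$$
(see \cite{CW}), and $\Sigma$ is symplectic when $\cos\alpha>0$. Throughout the paper isotopy means smooth isotopy. The intermediate surfaces need not be symplectic.

Tian \cite{T} conjectured that, when $M$ is K\"ahler-Einstein, an isotopy in a suitable sense carries any closed embedded symplectic surface to a symplectic minimal one. We use the conjecture in the form recorded by Han and Li \cite{HL}, which leaves the sense unspecified. It was their motivation for the functional
$$L=\int_\Sigma\frac{1}{\cos\alpha}\,d\mu,$$
whose critical points they called symplectic critical surfaces. For positive scalar curvature, symplectic minimal surfaces are holomorphic \cite{W}, and the conjecture is a form of the symplectic isotopy problem (see \cite{ST}). Here we treat zero and negative scalar curvature.

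In this range one has to allow a singular limit. Fintushel-Stern \cite{FS2} and Smith \cite{Sm} found infinite families of homologous symplectic surfaces which are pairwise non-isotopic; see also \cite{ADK,EP,V}. The surfaces of \cite{FS2,Sm} are braided inside a tubular neighborhood of a fixed surface of square zero. When this surface is a holomorphic fiber, shrinking the neighborhood makes them converge smoothly to a multiple cover of the fiber. So they are consistent with the conjecture, provided that the minimal surface is only required to be a limit of the isotopy. We show that the conjecture fails in this weaker form as well.

Let us say which limits are allowed. Choose disjoint annuli in $\Sigma$, and collapse each of them either to a point or, by shrinking its circles, to an arc. The result is a finite union of closed surfaces $\Sigma_i$, joined at nodes or by arcs, which we call necks. A continuous map $u:\Sigma\to M$ is a {\it nodal minimal map} if it descends to such a space, and on each $\Sigma_i$ is either constant or a branched minimal immersion. Its area is the sum of the areas of these immersions. A {\it symplectic minimal cycle} is a finite sum, with positive integer coefficients, of branched minimal immersions of closed surfaces with $\cos\alpha>0$.

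We say that an embedded surface $\Sigma$ {\it degenerates to a minimal surface} if there are embeddings $F_k:\Sigma\to M$, whose images are isotopic to $\Sigma$, such that at least one of the following holds.
\begin{itemize}
\item[(D1)] $F_k$ converges uniformly to a nodal minimal map without necks.
\item[(D2)] The $F_k$ are homotopic to a nodal minimal map $u$, and $\Area(F_k)\to\Area(u)$.
\item[(D3)] $F_k(\Sigma)$ converges as a current to a symplectic minimal cycle $X$ whose support has finitely many singular points, and $\Area(F_k)\to\Area(X)$.
\end{itemize}
Gromov convergence to a stable map is a case of (D1), and bubble tree convergence with no loss of area in the necks is a case of (D2). In (D3) nothing is assumed about the genus or the homotopy class of the limit.

\begin{theorem}\label{main}
Let $M$ be a compact flat K\"ahler surface, or a product of two compact Riemann surfaces of curvature $-1$. Then $M$ contains a connected embedded symplectic surface which does not degenerate to a minimal surface.
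\end{theorem}

The obstruction is quantitative.

\begin{theorem}\label{gap}
Let $M$ be as in Theorem \ref{main}. There are a constant $A_0$ and connected embedded symplectic surfaces $\Sigma_n$, $n\geq1$, which are $\pi_1$-injective and homotopic to each other, such that
\begin{enumerate}
\item every nodal minimal map homotopic to $\Sigma_n$ has area $A_0$;
\item every surface isotopic to $\Sigma_n$ has area at least $n$.
\end{enumerate}
\end{theorem}

In dimension three the situation is the opposite. There, for a two-sided incompressible surface in a closed orientable irreducible manifold, the infimum of area is the same in the isotopy class and in the homotopy class \cite{FHS}.

The failure is not caused by multiple covers.

\begin{theorem}\label{hol}
Let $C$ and $B$ be compact Riemann surfaces, both flat or both of curvature $-1$, each with a free holomorphic involution, and let $M=(C\times B)/\Z_2$. Then Theorems \ref{main} and \ref{gap} hold in $M$, with surfaces which are homotopic to an embedded holomorphic curve.
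\end{theorem}

We also get a consequence for the functional of Han and Li.

\begin{corollary}\label{crit}
The infimum of $L$ over the symplectic surfaces isotopic to $\Sigma_n$ is at least $n$. If $M$ is flat and $n>A_0$, then $\Sigma_n$ is not isotopic to a symplectic critical surface.
\end{corollary}

The proofs take place in a covering $C\times Y$ of $M$, where $Y$ is a plane. The maximum principle confines a closed minimal surface there to a slice $C\times\{y\}$. Our surfaces lift to graphs over $C$ which are linked, along an essential curve, with a distant translate of themselves. The main step is to show that such linking costs an amount of area proportional to the distance. In particular it cannot be realized by long thin tubes.

The area gap does not need a fundamental group.

\begin{theorem}\label{k3}
There are a K3 surface with a Ricci-flat K\"ahler metric and homologous embedded symplectic tori $\Sigma_n$ in it, such that every surface isotopic to $\Sigma_n$ has area at least $n$. For large $n$, no sequence of surfaces isotopic to $\Sigma_n$ converges, as currents and in area, to a holomorphic curve or to a multiple of one connected symplectic branched minimal surface.
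\end{theorem}

The braiding of symplectic surfaces used below goes back to \cite{FS2,Sm,ADK}. The linking class of Section 3 is an elementary form of the intersection invariant of Hatcher and Quinn \cite{HQ}. The tori in Theorem \ref{k3} are of the kind constructed by Etg\"u and Park \cite{EP}, and we compute their Seiberg-Witten invariants as they do. What is new is the lower bound for the area of a whole isotopy class, and its consequence for singular limits.

Our results have the following limits. We do not exclude convergence to a stationary varifold which is singular along curves and is not given by a nodal minimal map homotopic to $\Sigma$. In the K3 surface we do not exclude reducible limits whose components are holomorphic for different complex structures. The conjecture of \cite{HL}, which asks for a symplectic critical surface in each {\it homotopy} class, is not contradicted by our examples. It would be interesting to know whether Tian's conjecture holds when $M$ has negative sectional curvature.

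\section{Symplectic graphs}

We call $M$ {\it split} if there is a regular Riemannian covering
$$p:\hat M=C\times Y\to M$$
with the following properties. The factor $C$ is a closed oriented surface of genus at least one, and $Y$ is the Euclidean or the hyperbolic plane. The deck group $\Gamma$ acts by products $\tau=(\tau_C,\tau_Y)$ of orientation preserving isometries. On all slices $C\times\{y\}$, the form $p^*\omega$ is the same positive constant multiple of the area form.

An element $\tau\in\Gamma$ is {\it axial} if $\tau_Y$ is a translation along a geodesic by a distance $\ell(\tau)>0$. Given such a $\tau$, we identify $Y$ with $\R^2$ by the Fermi coordinates $(t,r)$ along this geodesic. The metric is $dt^2+dr^2$ or $\cosh^2r\,dt^2+dr^2$, so
\begin{equation}\label{fermi}
\tau_Y(t,r)=(t+\ell(\tau),r),\qquad |\nabla t|\leq1 .
\end{equation}
Points of $Y$ are subtracted in these coordinates. The element $\tau$ takes the graph of a map $f:C\to Y$ to the graph of
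$$f^\tau=\tau_Y\circ f\circ\tau_C^{-1}.$$

\begin{proposition}\label{constr}
Let $M$ be as in Theorem \ref{main} or Theorem \ref{hol}. Then $M$ is split, with a fixed covering $p$, and there are axial elements $\tau$ with $\ell(\tau)$ arbitrarily large for which there is a smooth map $f:C\to Y$ such that
\begin{enumerate}
\item $x\mapsto p(x,f(x))$ is a symplectic embedding of $C$ in $M$;
\item $f-f^\tau:C\to\R^2\setminus\{0\}$ has odd winding number along some loop in $C$.
\end{enumerate}
\end{proposition}

{\it Proof.} {\it Case 1: products and their quotients.} Let $M=(C\times B)/\Z_2$, where the generator acts by a free holomorphic involution $\jmath$ on $C$, and by a holomorphic map $\iota$ on $B$ which is either a free involution or the identity. The first choice gives Theorem \ref{hol}. The second gives every product $C'\times B$, since $C'$ has a connected double cover $C$.

Let $Y$ be the universal cover of $B$. The group $\Gamma$ consists of the pairs $(1,\gamma)$ with $\gamma\in\pi_1(B)$ and the pairs $(\jmath,\gamma)$ with $\gamma$ a lift of $\iota$. Every such $\gamma\neq1$ is a translation along a geodesic. Taking odd powers, we find axial elements $\tau=(\jmath,\gamma)$ with $\ell(\tau)$ as large as we like.

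The double cover $C\to C/\jmath$ is dual to a nonseparating simple closed curve. Hence there are a smooth map $\zeta:C\to S^1\subset\mathbb C$ with $\zeta\circ\jmath=-\zeta$, and an annulus $N=c\times[0,1]\subset C$ near which $\zeta=1$. The curve $c$ is a lift of a parallel copy of the dual curve, so it is nonseparating. Clearly $N\cap\jmath N=\emptyset$.

If $\iota$ is free, let $f_0:C\to Y$ be constant. If $\iota$ is the identity, let $f_0=\zeta$, where the closed unit disc is identified with a small disc in $Y$ which embeds in $B$. In both cases
\begin{equation}\label{emb}
f_0(\jmath x)\neq\gamma' f_0(x)\quad\text{for all $x\in C$ and all lifts $\gamma'$ of $\iota$.}
\end{equation}
Let $y$ and $y'$ be the values of $f_0$ on $N$ and on $\jmath N$. Let $O$ be the discrete set of the points $\gamma'y'$, where $\gamma'$ runs through the lifts of $\iota$. By (\ref{emb}), $y\notin O$. Choose a smooth loop $\lambda:[0,1]\to Y\setminus O$, equal to $y$ near the ends, which winds once around $\gamma y'$ and zero times around the other points of $O$. Set
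$$f(x,s)=\lambda(s)\ \text{ on } N=c\times[0,1],\qquad f=f_0\ \text{ elsewhere}.$$

Since $\lambda$ avoids $O$, (\ref{emb}) holds with $f$ in place of $f_0$. So $p$ is injective on the graph of $f$. The differential of $f$ has rank at most one, so $f$ pulls the area form of $Y$ back to zero. Therefore $p^*\omega$ pulls back to the area form of $C$ on the graph. This proves (1).

Outside $N\cup\jmath N$, the $t$-component of $f-f^\tau$ is negative once $\ell(\tau)$ exceeds the diameter of the small disc. On $N$ we have $f-f^\tau=\lambda-\gamma y'$, which winds once as we cross $N$. On $\jmath N$ we have $f-f^\tau=y'-\gamma\lambda$. Its winding number is that of $\lambda$ around $\gamma^{-1}y'$, which is zero because $\gamma^{-1}y'\in O\setminus\{\gamma y'\}$. So (2) holds for a loop which crosses $c$ once.

\smallskip
{\it Case 2: flat surfaces.} Here $M=\mathbb C^2/\pi$ is a torus or a bielliptic surface. For a torus, let $\Pi$ be a real plane, spanned by lattice vectors, on which $\omega$ does not vanish. For a bielliptic surface, let $\Pi$ be the complex line fixed by the holonomy group. Put $Y=\Pi^\perp$. In both cases $\pi$ acts on $\Pi\times Y$ by products, and it acts on $\Pi$ by translations. The elements acting trivially on $Y$ form a central lattice in $\Pi$, and the translations in $\pi$ project to a lattice in $Y$.

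Let $e_1,e_2$ be a basis of the lattice in $\Pi$ with $\omega(e_1,e_2)>0$, and let $x_1,x_2$ be the dual coordinates. Set
$$C=\Pi/\langle2e_1,e_2\rangle,\qquad \Gamma=\pi/\langle2e_1,e_2\rangle.$$
Then $M$ is split. We use maps $f=f(x_1)$, $x_1\in\R/2\Z$. There is a linear function $a$ on $Y$ such that
$$\omega(e_1+f',e_2)=\omega(e_1,e_2)\,(1+a(f')).$$
So the graph is symplectic if $|a(f')|<1$.

By Minkowski's theorem, the strip $|a|<1/100$ contains arbitrarily long vectors $v$ of the lattice in $Y$. Let $\tau$ be a translation in $\pi$ with $Y$-component $v$. Adding a multiple of $e_1$, we may assume that its $x_1$-component $\mu$ lies in $[1/2,3/2]$. Let $f$ vanish outside $[0,1/4]$. On this interval let it run along the segment from $0$ towards $v$, go once around a very small circle about $v$, and return along the segment. The total variation of $a\circ f$ is less than $1/25$, so we can parametrize $f$ smoothly with $|a(f')|<1$. We have
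$$f(x_1)-f^\tau(x_1)=f(x_1)-f(x_1-\mu)-v .$$
The two copies of $f$ have disjoint supports, and $f$ winds once around $v$ and zero times around $-v$. This gives (2).

It remains to make $p$ injective on the graph. Let $\mu_\sigma\in\R/2\Z$ be the $x_1$-component of $\sigma\in\Gamma\setminus\{1\}$. We need
$$f(x_1+\mu_\sigma)\neq\sigma_Yf(x_1)\quad\text{for all }x_1 .$$
If $\mu_\sigma\neq0$, the two values of $f$ can be perturbed independently. If $\mu_\sigma=0$, then $\sigma_Y\neq1$, so $\sigma_Y$ has at most one fixed point. In both cases equality is a condition of codimension two, while $x_1$ has dimension one. Only finitely many $\sigma$ matter, so a generic $C^1$-small perturbation of $f$ has the required property. It is still symplectic and still satisfies (2).

\hfill Q. E. D.

\section{The linking class and the area of an isotopy class}

In this section $M$ is split, $\tau$ is axial, and $\ell=\ell(\tau)$. Homology has coefficients in $\Z_2$.

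Let $G=(\phi,t,r)$ and $G'=(\phi',t',r')$ be smooth maps from $C$ to $\hat M=C\times\R^2$ with disjoint images. After a small perturbation of $G'$, the maps
$$\bar G=(\phi,t),\qquad \bar G'=(\phi',t')$$
into the three-manifold $C\times\R$ are transverse. Then $\{(x,x'):\bar G(x)=\bar G'(x')\}$ is a closed one-dimensional submanifold of $C\times C$. On it $r(x)\neq r'(x')$, because the images of $G$ and $G'$ are disjoint. Let $Z$ be the union of the components on which $r(x)>r'(x')$. The {\it linking class}
$$\Lambda(G,G')\in H_1(C)$$
is the class of the map $Z\to C$, $(x,x')\mapsto\phi(x)$.

\begin{lemma}\label{link}
The class $\Lambda(G,G')$ does not depend on the perturbation or on the parametrizations. It is unchanged by homotopies during which the two images stay disjoint. If $G$ is the graph of a map $f$ from Proposition \ref{constr}, then $\Lambda(G,\tau G)\neq0$.
\end{lemma}

{\it Proof.} Make the homotopy transverse, keeping the images disjoint. The same equations and inequality then define a compact surface in $C\times C\times[0,1]$, whose boundary consists of the two curves $Z$ at the ends. This proves the invariance statements. For the graphs of $f$ and $f^\tau$, the curve $Z$ is the preimage under $f-f^\tau$ of the ray $\{t=0,\ r>0\}$. Its intersection number with a loop is the winding number of $f-f^\tau$ along the loop, modulo two.

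\hfill Q. E. D.

Let $\rho$ be a quarter of the injectivity radius of $C$.

\begin{theorem}\label{area}
Let $G=(\phi,t,r):C\to\hat M$ be an immersion such that $\phi$ is a homotopy equivalence. Suppose that $G$ and $\tau G$ have disjoint images, and that $\Lambda(G,\tau G)\neq0$. Then
$$\max t-\min t\geq\ell,\qquad \Area(G)\geq\rho\,\ell .$$
\end{theorem}

{\it Proof.} Put $G'=\tau G$, so that $t'=t+\ell$. If $\max t-\min t<\ell$, then $Z$ is empty. This proves the first inequality. Suppose now that $\Area(G)<\rho\ell$. We will show that $\Lambda(G,G')=0$. To distinguish it from the factor of $\hat M$, we write $S$ for the domain of $G$, with the induced metric.

\smallskip
{\it Step 1: thin levels.} Call $a\in\R$ {\it thin} if it is a regular value of $t:S\to\R$ and the curve $t^{-1}(a)$ has length less than $\rho$. By (\ref{fermi}), Sard's theorem and the coarea formula,
\begin{equation}\label{coarea}
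|\{a\in\R: a\text{ is not thin}\}|\leq\Area(G)/\rho<\ell .
\end{equation}

Let $a$ be thin. The image under $\phi$ of each component of $t^{-1}(a)$ has length less than $\rho$, so it is null-homotopic. As $\phi$ is a homotopy equivalence, each component bounds a disc in $S$. Since $S$ is not a sphere, any two of these discs are disjoint or nested. Let $S_a$ be the closure of the complement of their union. It is a connected subsurface with the same genus as $S$, and $H_1(S_a)\to H_1(S)$ is onto. The function $t-a$ has no zero in the interior of $S_a$. We call $a$ {\it low} if $t>a$ there, and {\it high} if $t<a$ there.

If $a$ and $a'$ are thin, the interiors of $S_a$ and $S_{a'}$ meet. Otherwise $S_a$ would lie in a disc, which is impossible for a surface of positive genus. Hence every low value is smaller than every high value. Let $a_0$ be the supremum of the low values. The thin values below $a_0$ are low, and those above $a_0$ are high.

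The intervals $(a_0-\ell,a_0)$ and $(a_0,a_0+\ell)$ are disjoint. So (\ref{coarea}) gives an $a\in(a_0,a_0+\ell)$ such that both $a$ and $a-\ell$ are thin. Then $a$ is high and $a-\ell$ is low, which means that
\begin{equation}\label{sides}
t\leq a\ \text{ on }S_a,\qquad t'\geq a\ \text{ on }S_{a-\ell}.
\end{equation}

\smallskip
{\it Step 2: the linking class vanishes.} The set
$$K=\phi(\{t=a\})\cup\phi'(\{t'=a\})\subset C$$
is a finite union of closed curves of total length less than $2\rho$. It has finitely many components, and each lies in an embedded ball. So $K$ has an open neighborhood $U$ such that $H_1(U)\to H_1(C)$ is zero. Consider the open subsets
$$W_-=\big(C\times(-\infty,a)\big)\cup(U\times\R),\qquad
W_+=\big(C\times(a,\infty)\big)\cup(U\times\R)$$
of $C\times\R$, and let $W=W_-\cup W_+$. We have $W_-\cap W_+=U\times\R$. By the definition of $K$ and (\ref{sides}),
$$\bar G(S)\cup\bar G'(S)\subset W,\qquad
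\bar G(S_a)\subset W_-,\qquad \bar G'(S_{a-\ell})\subset W_+ .$$
These inclusions survive the small perturbation of $G'$ used to define $Z$.

Let $z\in H_1(W)$ be the class of the map $Z\to W$ given by $\bar G(x)=\bar G'(x')$. It lies in $\bar G_*H_1(S)=\bar G_*H_1(S_a)$, so it is the image of some $z_-\in H_1(W_-)$. In the same way it is the image of some $z_+\in H_1(W_+)$. The Mayer-Vietoris sequence
$$H_1(U\times\R)\to H_1(W_-)\oplus H_1(W_+)\to H_1(W)$$
shows that $z_-$ comes from $H_1(U\times\R)$. Therefore $z$ projects to zero in $H_1(C)$. This projection is $\Lambda(G,G')$, and the theorem is proved.

\hfill Q. E. D.

\begin{corollary}\label{iso}
Let $\Sigma$ be the surface given by $\tau$ and $f$ in Proposition \ref{constr}, and let $\Sigma'$ be isotopic to $\Sigma$. Then $\Area(\Sigma')\geq\rho\ell$, and the projection to $Y$ of any lift of $\Sigma'$ has diameter at least $\ell$.
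\end{corollary}

{\it Proof.} Lift the isotopy to a family $G_s:C\to\hat M$ which starts at the graph of $f$. Each $p\circ G_s$ is injective and $\Gamma$ acts freely, so $G_s$ and $\tau G_s$ have disjoint images. Now apply Lemma \ref{link} and Theorem \ref{area}. The other lifts differ from this one by elements of $\Gamma$, which preserve diameters in $Y$.

\hfill Q. E. D.

\begin{remark}
The corollary remains true if the isotopy is replaced by a path of maps, each of which is either an embedding or pseudoholomorphic for some smooth almost complex structure on $M$. Indeed, the lift of such a pseudoholomorphic map and its translate by $\tau$ have different images and intersection number zero. They are disjoint by positivity of intersections \cite{MW}, so $\Lambda$ is constant along the path. Thus the gap cannot be removed by passing through singular pseudoholomorphic curves.
\end{remark}

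\section{Minimal surfaces in the homotopy class}

Let $M$ be split, and put $A_0=\Area(C)$. Since $Y$ is contractible, all the surfaces of Proposition \ref{constr} are homotopic to a slice $x\mapsto p(x,y)$. In particular they are $\pi_1$-injective.

\begin{lemma}\label{max}
A branched minimal immersion of a closed connected surface in $\hat M$ is a branched covering of a slice.
\end{lemma}

{\it Proof.} The map is weakly conformal and harmonic, so its $Y$-component is harmonic. The square of the distance to a point of $Y$ is strictly convex. By the maximum principle the $Y$-component is constant. The $C$-component is then weakly conformal and harmonic, hence holomorphic or antiholomorphic.

\hfill Q. E. D.

\begin{proposition}\label{nodal}
A nodal minimal map $u$ which is homotopic to a slice, up to reparametrization, has area $A_0$. If it has no necks, it lifts to a map into one slice.
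\end{proposition}

{\it Proof.} The map $u$ lifts to $\hat M$. The fibers of the collapsing map are connected, so the lift descends to each component $\Sigma_i$. By Lemma \ref{max}, the lift of each $\Sigma_i$ is either constant or a branched covering of a slice. If there are no necks, the whole image lies in one slice, because it is connected.

Let $h\geq1$ be the genus of $C$. A nonconstant component has genus at least $h$, while the genera of all the components add up to at most $h$. The projection of the lift to $C$ has degree $\pm1$. So there is exactly one nonconstant component, and it has degree $\pm1$. Its area is $A_0$.

\hfill Q. E. D.

\begin{proposition}\label{current}
Let $S_k$ be embedded surfaces homotopic to a slice. Suppose that they converge to a symplectic minimal cycle $X$ as in {\rm(D3)}. Then $\Area(X)=A_0$.
\end{proposition}

{\it Proof.} The components of $X$ are all oriented by $\omega$, so they do not cancel, and $\Area(X)$ is the mass of the current $X$. By Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP}, $S_k$ converges to $X$ as an oriented varifold, that is, as a measure on the bundle of oriented tangent planes. Let $\hat S_k\subset\hat M$ be a lift of $S_k$.

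Let $X^\circ$ be a component of the regular part of the support of $X$. Choose a small, evenly covered, closed ball $B_{2\delta}$ centered on $X^\circ$, which meets the support only in $X^\circ$. Choose a two-form $\varphi$ supported in the concentric ball $B_\delta$, with $X(\varphi)\neq0$. Let $B^\sigma$ and $\varphi^\sigma$, $\sigma\in\Gamma$, be the lifts of $B_{2\delta}$ and $\varphi$, and let $a_{k,\sigma}$ be the area of $\hat S_k\cap B^\sigma$. We claim that
\begin{equation}\label{isop}
|\hat S_k(\varphi^\sigma)|\leq c_1\,a_{k,\sigma}^{3/2},
\end{equation}
with $c_1$ independent of $k$ and $\sigma$.

To see this, cut $\hat S_k$ along a sphere of radius between $\delta$ and $2\delta$, which it meets in a curve of length at most $a_{k,\sigma}/\delta$. Fill this curve inside the sphere, using the isoperimetric inequality. The $a_{k,\sigma}$ are bounded, so this closes up the inner part of $\hat S_k$ to an integral cycle of mass $O(a_{k,\sigma})$. By the isoperimetric inequality again \cite[\S30]{Si}, this cycle bounds a current of mass $O(a_{k,\sigma}^{3/2})$ in the ball. Stokes' theorem gives (\ref{isop}).

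Summing over $\sigma$, we obtain
$$|S_k(\varphi)|\leq c_1\Area(S_k)\,\max_\sigma a_{k,\sigma}^{1/2}.$$
The left side tends to $|X(\varphi)|>0$. So, after changing the lifts, the area of $\hat S_k$ in one fixed lifted ball is bounded below by a positive constant. A subsequence of $\hat S_k$ converges locally to an oriented varifold of finite mass. Since $\hat S_k\subset p^{-1}(S_k)$, the limit is the lift of $X$ multiplied by a function $\theta$ with $0\leq\theta\leq1$. The associated current has no boundary. By the constancy theorem \cite[\S26]{Si}, $\theta$ is constant on each component of $p^{-1}(X^\circ)$. It is positive on at least one of them. That component has finite area, so it is a finite cover of $X^\circ$.

It follows that $\pi_1(X^\circ)$ has finite image in $\Gamma$. Let $u_i:\Sigma_i\to M$ be a connected component of $X$ whose image contains $X^\circ$. It maps the complement of a finite set into $X^\circ$. So a finite cover of $\Sigma_i$ lifts to $\hat M$, and by Lemma \ref{max} it covers a slice. Thus every component of $X$ has the same constant K\"ahler angle as the slices. Since $\int_X\omega$ equals the integral of $\omega$ over a slice, we get $\Area(X)=A_0$.

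\hfill Q. E. D.

\medskip
{\it Proof of Theorems \ref{main}, \ref{gap} and \ref{hol}.} Let $\Sigma_n$ be given by Proposition \ref{constr} with $\rho\,\ell(\tau)\geq n$. Theorem \ref{gap} follows from Proposition \ref{nodal} and Corollary \ref{iso}.

Take $n>A_0$, and let the $F_k$ have images isotopic to $\Sigma_n$. In the cases (D2) and (D3), Propositions \ref{nodal} and \ref{current} would give $\Area(F_k)\to A_0$. This contradicts $\Area(F_k)\geq n$. In the case (D1), the limit is homotopic to $F_k$ for large $k$, so it lifts to a map into one slice. Suitable lifts of the $F_k$ converge uniformly to this lift. Their projections to $Y$ then have diameters tending to zero, contrary to Corollary \ref{iso}. This proves Theorem \ref{main}.

The same arguments apply to the manifolds of Theorem \ref{hol}. There $\iota$ is free, so $p$ embeds each slice as a holomorphic curve.

\hfill Q. E. D.

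\medskip
{\it Proof of Corollary \ref{crit}.} The first statement holds because $L\geq\Area$ on symplectic surfaces. If $M$ is Ricci-flat, a closed connected symplectic critical surface has constant K\"ahler angle, by the maximum principle applied to the equation for $\cos\alpha$ in \cite{HL,HLS}. The Euler-Lagrange equation $\cos^3\alpha\,H=(J(J\nabla\cos\alpha)^\top)^\perp$ then says that the surface is minimal. Now apply Theorem \ref{gap}.

\hfill Q. E. D.

\section{Symplectic tori in a K3 surface}

Let $C$ and $B$ be elliptic curves, and let $M$ be the Kummer surface obtained by resolving $(C\times B)/\pm1$. It has a K\"ahler form $\omega_0$ which equals a flat product form outside small neighborhoods of the exceptional curves. Let $\omega$ be the Ricci-flat K\"ahler form in the same class. By Moser's theorem, a diffeomorphism isotopic to the identity carries $\omega_0$ to $\omega$. So it is enough to construct tori which are symplectic for $\omega_0$.

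Choose an essential annulus $A\subset B$ which is disjoint from $-A$. We may assume that $\omega_0$ is the product form on $C\times A\subset M$. The complement of $C\times A$ has two components. Each is the complement of a neighborhood of a regular fiber in a rational elliptic surface $E(1)$ with two fibers of type $I_0^*$, and each is simply connected.

Write $C=S^1_1\times S^1_2$. We regard $S^1_1\times A$ as the exterior of a Hopf link, consisting of a braid axis and one straight strand. Consider the three-strand braid
$$\beta_n=\sigma_1^{2n}\sigma_2^{2}\sigma_1^{-2n}\sigma_2,\qquad n\geq1,$$
whose first strand is the straight one. The other two strands close up to a knot $K_n\subset S^1_1\times A$, transverse to the annuli $\{x_1\}\times A$. The torus
$$\Sigma_n=S^1_2\times K_n$$
is symplectic, because $\omega_0$ restricts on it to the pullback of the area form of $C$. The knot $K_n$ has linking number zero with the straight strand. Hence $[\Sigma_n]=2[C]$ for all $n$.

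Let $Z_n$ be the fiber sum of $M$ and $E(1)$ along $\Sigma_n$ and a regular fiber. Let $L_n\subset S^3$ be the three-component link formed by the axis, the straight strand and $K_n$, in this order. Let $m_1,m_2,m_3$ be the meridians, and put $T_j=S^1_2\times m_j$. Then $Z_n$ is obtained from the product of $S^1_2$ with the exterior of $L_n$ by gluing in three fiber complements in $E(1)$. The choice of the gluing maps does not matter \cite[\S8.3]{GS}. The manifold $Z_n$ is simply connected, with $b^+=5$.

We use two results.
\begin{enumerate}
\item[(a)] The Seiberg-Witten polynomial of $Z_n$ is the symmetrized Alexander polynomial $\Delta_{L_n}(x,s,t)$, where $x,s,t$ stand for $\exp(2[T_1])$, $\exp(2[T_2])$, $\exp(2[T_3])$. The classes $[T_j]$ are linearly independent. See \cite{FS1}, \cite{MT} and \cite[\S7]{EP}.
\item[(b)] Let $\kappa$ be a basic class of a closed four-manifold with $b^+>1$. Let $R$ be a connected, homologically nontrivial embedded surface of genus $g\geq1$ with $R^2\geq0$. Then $2g-2\geq R^2+|\kappa\cdot R|$. See \cite{KM,MST}.
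\end{enumerate}

\begin{lemma}\label{alex}
The polynomial $\Delta_{L_n}$ has two nonzero terms whose degrees in $s$ differ by $2n$.
\end{lemma}

{\it Proof.} By Morton's formula \cite[Theorem 1]{Mo}, up to a monomial we have
$$\Delta_{L_n}=\det(I-xP^nQ^2P^{-n}Q),\qquad
P=\begin{pmatrix}st&1-s\\0&1\end{pmatrix},\quad
Q=\begin{pmatrix}1&0\\t&-t\end{pmatrix}.$$
Here $P$ and $Q$ are the colored Burau matrices of $\sigma_1^2$ and $\sigma_2$. Put
$$q=(st)^n,\qquad w=(1-s)\big(1+st+\cdots+(st)^{n-1}\big),$$
so that $P^n=\left(\begin{smallmatrix}q&w\\0&1\end{smallmatrix}\right)$. Let $e$ be the column $(0,1)^{T}$ and $\eta$ the row $(t,-t-1)$. Then $Q=I+e\eta$ and $Q^2=I+(1-t)e\eta$. Therefore
\begin{eqnarray*}
\operatorname{tr}(P^nQ^2P^{-n}Q)&=&2+(2-t)\,\eta e+(1-t)(\eta P^ne)(\eta P^{-n}e)\\
&=&t^2-t+(1-t)(1+t-tw)(1+t+tw/q).
\end{eqnarray*}
As a Laurent polynomial in $s$, this has highest term $(1-t)t^{n+1}s^n$ and lowest term $(1-t)t^{1-n}s^{-n}$. Up to sign, the trace is the coefficient of $x$ in the determinant.

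\hfill Q. E. D.

\begin{lemma}\label{crofton}
Let $R$ be a closed embedded surface in a closed Riemannian four-manifold $M$. There is a constant $c_2$ such that every closed embedded surface $S$ meets some surface isotopic to $R$ transversally in at most $c_2\Area(S)$ points.
\end{lemma}

{\it Proof.} Choose vector fields $V_1,\dots,V_m$ which span every tangent space, and let $\psi_v$ be the time-one flow of $\sum v_iV_i$. If $D\subset\R^m$ is a small closed ball about $0$, the map $\Psi(v,z)=\psi_v(z)$ from $D\times R$ to $M$ is a submersion. By the coarea formula, the volume of the $m$-dimensional manifold $\Psi^{-1}(S)$ is at most a constant times $\Area(S)$. The area formula for its projection to $D$ gives the same bound for
$$\int_D\#\big(S\cap\psi_v(R)\big)\,dv .$$
By Sard's theorem the intersection is transverse for almost every $v$.

\hfill Q. E. D.

\medskip
{\it Proof of Theorem \ref{k3}.} In $M$, the torus $T_1$ is homologous to $\pm[C]$, the torus $T_2$ is the product of $S^1_2$ with a core of $A$, and $T_3$ is null-homologous. Take the product of $S^1_1$ with an arc across $A$, and cap it off in the two simply connected pieces. This gives a class which has intersection number $0$ with $T_1$ and $\pm1$ with $T_2$. Adding a multiple of $[T_2]$, we make its square nonnegative. Represent it by a connected embedded surface $R$ of genus $g_0\geq1$. None of these choices depends on $n$.

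Let $S$ be isotopic to $\Sigma_n$. Apply Lemma \ref{crofton}, and then an ambient isotopy which takes $S$ to $\Sigma_n$. We get a surface isotopic to $R$ which meets $\Sigma_n$ transversally in $k\leq c_2\Area(S)$ points. The algebraic intersection number is zero. Join the points in pairs of opposite sign by disjoint arcs in $\Sigma_n$, and attach tubes along these arcs. The result is a connected surface $R'\subset M\setminus\Sigma_n$ of genus $g_0+k/2$, homologous to $R$ in $M$.

We now regard $R'$ as a surface in $Z_n$. Intersection numbers of surfaces in $M\setminus\Sigma_n$ are the same in $Z_n$ as in $M$. So
$$(R')^2\geq0,\qquad R'\cdot T_1=R'\cdot T_3=0,\qquad R'\cdot T_2=\pm1 .$$
By (a) and Lemma \ref{alex}, there are two basic classes whose values on $R'$ differ by $4n$. One of the two values has modulus at least $2n$. By (b), $2g_0+k-2\geq2n$. Hence
$$\Area(S)\geq\frac{2n-2g_0+2}{c_2}.$$
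Passing to a subsequence of the $\Sigma_n$ and renumbering, we obtain the first statement.

The metric of $M$ is hyperk\"ahler. So the self-dual Gauss map of a branched minimal surface is a holomorphic map to $S^2$, for a suitable orientation of $S^2$ \cite{ES,W}. If the surface is closed, connected and symplectic, this map takes its values in a hemisphere, and so it is constant. The surface is then holomorphic for one of the parallel complex structures. Thus every limit in the statement is calibrated, and minimizes area in the class $2[C]$. Its area is therefore a constant independent of $n$. The second statement follows when $n$ exceeds this constant.

\hfill Q. E. D.

\end{document}
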